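\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\U}{\mathbf\Upsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\dom}[1]{\mathcal D(#1)}
\newcommand{\sine}{\mathsf{sine}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\1}{\mathbf 1}
\newcommand{\diff}{\mathop{}\!\mathrm d}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\paragraph}[1]{\medskip\emph{#1}.}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{defs}[thm]{Definition}
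\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Curvature bound of Dyson Brownian motion by resampling]
{Curvature Bound of Dyson Brownian Motion\\ by Gaussian Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dyson Brownian motion, log-gas, Bakry--\'Emery estimate, Brascamp--Lieb inequality}

\begin{abstract}
We give a short proof of Suzuki's theorem that the Dirichlet form of the $\sine_\beta$ process satisfies the Bakry--\'Emery gradient estimate $\BE(0,\infty)$ for every $\beta>0$. We add Gaussian noise to the particles in an interval and then resample them given the noisy positions. For this Markov operator, one two-sided variance bound yields both a gradient estimate and the convergence of the associated jump process to the infinite-volume semigroup. The argument rests on the DLR equations and Pr\'ekopa's theorem, and uses no theory of $\RCD$ spaces. A change of variables then shows that the constant $0$ is optimal, not only for $\beta=2$ but for every $\beta>0$.
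\end{abstract}

\maketitle

\section{Introduction}

\paragraph{Infinite Dyson Brownian motion}
Let $\beta>0$, and let $B^1,B^2,\dots$ be independent Brownian motions. Dyson's model with infinitely many particles is formally
\[
\diff X^i_t=\diff B^i_t+\frac\beta2\sum_{j\ne i}\frac{\diff t}{X^i_t-X^j_t},\qquad i\in\N,
\]
where the sum is a principal value; see \cite{Osa12,Tsa16}. Once the labels are forgotten, the state space is the set $\U$ of locally finite point configurations on $\R$.

\paragraph{Sine $\beta$ ensemble}
The equilibrium of interest is $\mu=\sine_\beta$, the bulk limit of the circular and Gaussian $\beta$-ensembles \cite{KS09,VV09}. For every $\beta>0$, Suzuki \cite{Suz23} defined a Dirichlet form on $L^2(\U,\mu)$,
\[
\E(u)=\frac12\int_\U\Gamma(u)\diff\mu,\qquad \Gamma(u)(\gamma)=\sum_{x\in\gamma}|\partial_xu(\gamma)|^2,
\]
where $\partial_x$ differentiates in the position of the particle at $x$. Its domain is given in Dfn.~\ref{d:form}. For $\beta=1,2,4$, its semigroup $T_t=e^{-tA}$ is that of the unlabelled Dyson model \cite[Rem.~4.17]{Suz23}.

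\paragraph{Bakry--\'Emery curvature bound}
For $K\in\R$, the form satisfies $\BE(K,\infty)$ if
\[
\Gamma(T_tu)\le e^{-2Kt}\,T_t\Gamma(u)\quad\mu\text{-a.e.},\qquad u\in\dom\E,\quad t\ge0 .
\]
This condition goes back to \cite{BE85} and plays the role of a lower bound on the Ricci curvature.

\paragraph{Main result}
We prove the following theorem.

\begin{thm}\label{t:main}
Let $\beta>0$ and $\mu=\sine_\beta$.
\begin{enumerate}[{\rm(a)}]
\item The form $(\E,\dom\E)$ satisfies $\BE(0,\infty)$, that is,
\[
\Gamma(T_tu)\le T_t\Gamma(u)\quad\mu\text{-a.e.},\qquad u\in\dom\E,\quad t\ge0 .
\]
\item It satisfies $\BE(K,\infty)$ for no $K>0$.
\end{enumerate}
\end{thm}

Part (a), together with part (b) for $\beta=2$, is \cite[Thm.~1.1]{Suz23}. Part (b) for the other values of $\beta$ was conjectured there.

The proof of (a) uses one Markov operator $Q=Q_{r,h}$. It adds independent Gaussians of variance $h$ to the particles in $[-r,r]$, and then draws these particles afresh from their conditional law given the noisy positions and the exterior configuration. Let $\Gamma_r$ and $\E_r$ involve only the particles in $[-r,r]$. We show that
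\begin{equation}\label{e:intro}
\Gamma_r(Qu)\le Q\Gamma_r(u),\qquad
\E_r(Qu)\le\frac1{2h}(u-Qu,u)\le\E_r(u).
\end{equation}
The first inequality gives $\BE(0,\infty)$ for the chain which jumps according to $Q$ at rate $1/(2h)$. The other two force the semigroup of this chain to converge to $T_t$ as $r\to\infty$ and $h\to0$.

\subsection*{Comparison with the original proof}
As in \cite{Suz23}, our starting point is that the DLR equations \cite{DHLM21} make the conditional laws of $\mu$ log-concave. In \cite{Suz23}, each conditioned system is then shown to be an $\RCD(0,\infty)$ space. This uses the stability of that condition under restriction to convex sets, group quotients, convex weights and limits. The gradient estimate and the Lipschitz contraction of the heat flow come from the theory of those spaces. Next, $\E_r$ is identified with a superposition of the conditioned forms, and a monotone limit is taken. Optimality for $\beta=2$ is deduced from two further papers, on irreducibility \cite{Suz24a} and on the absence of a spectral gap \cite{Suz24b}.

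Here the finite-particle diffusions never appear, so there is no boundary behaviour to examine at collisions or at $\pm r$, and no superposition form to identify. A single limit is taken. Besides textbook analysis, (a) uses only the DLR equations, the finite intensity of $\mu$, and Pr\'ekopa's theorem. For (b) we add stationarity and the finite variance of the number of points in an interval.

\subsection*{Comparison with Literature}
For $\beta=2$, the gradient estimate is also obtained in \cite{Suz25}, through approximation by finite-particle $\RCD$ spaces. Finitely many labelled particles are treated in \cite{ST25} by a capacity estimate for the collision set.

In finite dimensions, $Q$ is the proximal sampler of Lee, Shen and Tian \cite{LST21}, whose contraction properties are studied in \cite{CCSW22}. The computation behind Lem.~\ref{l:fibre} is due to Klartag and Putterman \cite[\S2]{KP21}. Such two-sided bounds for the Gaussian resampling kernel also appear in \cite{RH26}, where they give Lipschitz and spectral contraction. The derivation of the Brascamp--Lieb inequality from Pr\'ekopa's theorem is well known, see \cite{BL00,CK12}, and Prop.~\ref{p:conv} follows Mosco's variational method \cite{Mos94}. What we add is the observation that \eqref{e:intro} by itself identifies the limit of the chain, with the correct domain and directly in infinite volume.

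For (b) we test with dilated linear statistics, as is done for $\beta=2$ in \cite{Suz24b}. We estimate them by a slowly varying deformation of the line, in the tradition of \cite{FP81}. Assiotis and Suzuki \cite{AS26} use deformations of the same kind to prove that $\sine_\beta$ is tail trivial.

\subsection*{Outline of the article}
Section~\ref{s:pre} states the quoted results and constructs the form. Section~\ref{s:cond} proves \eqref{e:intro}. Parts (a) and (b) of Thm.~\ref{t:main} are proved in Sections~\ref{s:inf} and~\ref{s:opt}.

\section{Notation and Preliminaries}\label{s:pre}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. Quadratic forms take the value $+\infty$ outside their domains. An operator is \emph{Markov} if it preserves positivity and fixes the constants. A symmetric Markov operator on $L^2(\mu)$ acts as a contraction on every $L^p(\mu)$.

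\subsection{Configuration space}
The measure $\mu=\sine_\beta$ is translation invariant, with intensity $\rho\in(0,\infty)$. In Section~\ref{s:opt} we also use
\begin{equation}\label{e:m}
m^2:=\int_\U\gamma([0,1])^2\diff\mu(\gamma)<\infty ,
\end{equation}
which follows, for example, from the variance bound in \cite{NV19}.

Let $B_r=[-r,r]$. For $\gamma\in\U$, let $k=\gamma(B_r)$ and let $\eta$ be the restriction of $\gamma$ to $B_r^c$. The \emph{$r$-fibre} through $\gamma$ is the set of configurations with the same $k$ and $\eta$. Listing the particles in $B_r$ in increasing order identifies it with the closure of the bounded open convex set
\[
W=\{x\in\R^k:-r<x_1<\dots<x_k<r\}.
\]
If $k=0$, the fibre is a single point and all gradients on it are zero.

\begin{thm}[{DLR equations, \cite[Thm.~1.1]{DHLM21}}]\label{t:DLR}
Let $r>0$. The number $k$ is $\mu$-a.e.\ equal to a measurable function of $\eta$. For each $x\in B_r$, the finite limit
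\[
V(x)=\lim_{R\to\infty}V_R(x),\qquad V_R(x):=-\beta\sum_{y\in\eta,\ |y|\le R}\log\Bigl|1-\frac xy\Bigr|,
\]
exists $\mu$-a.e. The conditional law of $\gamma$ given $\eta$ is the probability measure on $W$
\begin{equation}\label{e:nu}
\diff\nu(x)\ \propto\ \prod_{i<j}(x_j-x_i)^\beta\prod_ie^{-V(x_i)}\diff x .
\end{equation}
\end{thm}

The sum $\sum_{y\in\eta}y^{-2}$ has finite mean, so a.s.\ $V_R''$ converges uniformly on $B_r$. Since $V_R(0)=0$ and $V_R(r)$ converges, Taylor's formula shows that $V_R\to V$ in $C^2(B_r)$, with
\begin{equation}\label{e:V}
V''(x)=\beta\sum_{y\in\eta}(x-y)^{-2}\ge0 .
\end{equation}
Thus, on almost every fibre, \emph{the density of $\nu$ is continuous, positive and log-concave on $W$}.

\subsection{Dirichlet form}
Let $u$ be a bounded measurable function which is Lipschitz on the $r$-fibre through $\mu$-a.e.\ $\gamma$. For $x\in\gamma$, put
\[
\nabla_ru(\gamma,x):=\1_{B_r}(x)\,\frac{\diff}{\diff y}\Big|_{y=x}u(\gamma-\delta_x+\delta_y),
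\qquad
\Gamma_r(u)(\gamma):=\sum_{x\in\gamma}|\nabla_ru(\gamma,x)|^2 .
\]
By Rademacher's theorem and \eqref{e:nu}, these are defined for $\mu$-a.e.\ $\gamma$. On each fibre $\nabla_ru$ is the weak gradient of $u$, so it is measurable and depends only on the $\mu$-class of $u$. Let $\C_r$ be the space of classes of such $u$ for which
\[
\E_r(u):=\frac12\int_\U\Gamma_r(u)\diff\mu<\infty .
\]
Then $\nabla_r$ maps $\C_r$ into $\HH:=L^2(\gamma(\diff x)\mu(\diff\gamma))$, and $\E_r(u)=\frac12\|\nabla_ru\|_\HH^2$.

\begin{lem}\label{l:form}
The operator $\nabla_r$ is closable from $L^2(\mu)$ to $\HH$. Extend $\nabla_r$, $\Gamma_r$ and $\E_r$ to the domain $\dom{\E_r}$ of its closure. Then the following hold.
\begin{enumerate}[{\rm(a)}]
\item If $r\le s$ and $u\in\dom{\E_s}$, then $u\in\dom{\E_r}$ and $\nabla_ru=\1_{B_r}\nabla_su$.
\item If $u_n\to u$ weakly in $L^2(\mu)$ and $\sup_n\E_r(u_n)<\infty$, then $u\in\dom{\E_r}$ and
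\[
\int\psi\,\Gamma_r(u)\diff\mu\le\liminf_{n\to\infty}\int\psi\,\Gamma_r(u_n)\diff\mu,\qquad 0\le\psi\in L^\infty(\mu).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $u_n\in\C_r$, $u_n\to0$ in $L^2(\mu)$ and $\nabla_ru_n\to G$ in $\HH$. Along a subsequence, both limits hold in $L^2(\nu)$ on almost every fibre, hence in $L^2_{\rm loc}(W)$. So $G$ is the weak gradient of $0$ on almost every fibre, and $G=0$.

(a) The $r$-fibre through $\gamma$ sits isometrically in the $s$-fibre through $\gamma$. Hence $\C_s\subset\C_r$, the identity holds on $\C_s$, and it passes to the closures.

(b) The graph of the closed operator $\nabla_r$ is weakly closed, so $u\in\dom{\E_r}$ and $\nabla_ru_n\to\nabla_ru$ weakly. Now use the weak lower semicontinuity of $G\mapsto\|\sqrt\psi\,G\|_\HH^2$.
\end{proof}

\begin{defs}\label{d:form}
By Lem.~\ref{l:form}(a), $\E_r$ and $\Gamma_r$ increase with $r$. Set
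\[
\E(u):=\lim_{r\to\infty}\E_r(u),\qquad\dom\E:=\{u\in L^2(\mu):\E(u)<\infty\},\qquad\Gamma(u):=\lim_{r\to\infty}\Gamma_r(u).
\]
\end{defs}

By Lem.~\ref{l:form}(b), $\E$ is lower semicontinuous, hence closed. Its domain contains the cylinder functions $F(\gamma(f_1),\dots,\gamma(f_l))$, where $F\in C_b^\infty(\R^l)$ and $f_i\in C_c^\infty(\R)$. Indeed, their $\Gamma_r$ is bounded, uniformly in $r$, by a constant times the number of particles in a compact set. These functions are dense in $L^2(\mu)$. Let $A\ge0$ be the self-adjoint operator with $\E(u,w)=(Au,w)$, and let $T_t=e^{-tA}$. The Markov property of $T_t$ will follow from Prop.~\ref{p:conv}.

\begin{rem}
This is the form of \cite[Dfn.~4.3 and 4.14]{Suz23}. There, the Lipschitz condition in $\C_r$ refers to the $L^2$-transportation distance between configurations in $B_r$. That distance is Euclidean on each $\overline W$ and infinite between different particle numbers. By Thm.~\ref{t:DLR}, only one particle number carries mass given $\eta$, and a representative may be set to zero for all the others. So the two cores consist of the same classes, with the same energy.
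\end{rem}

\subsection{Log-concave measures}
Pr\'ekopa's theorem \cite{Pre73} states that if $G\ge0$ is log-concave on $\R^k\times\R$, then $s\mapsto\int G(x,s)\diff x$ is log-concave. We need the following case of the Brascamp--Lieb inequality \cite{BL76}. We include its proof to make clear that no regularity at $\partial W$ is required.

\begin{lem}\label{l:BL}
Let $\nu$ be a probability measure with a log-concave density on a bounded open convex set $W\subset\R^k$. For $h>0$ and $y\in\R^k$, let $\nu_y$ be the probability measure proportional to $e^{-|x-y|^2/2h}\diff\nu(x)$. Then, for every Lipschitz function $u$ on $W$,
\[
\Var_{\nu_y}(u)\le h\int|\nabla u|^2\diff\nu_y .
\]
\end{lem}

\begin{proof}
Extending $u$ to a Lipschitz function on $\R^k$ and mollifying, we may assume $u\in C^\infty(\R^k)$. Let $\varepsilon>0$, $b:=h|\nabla u|^2+\varepsilon$, and
\[
F(x,s):=\frac{|x-y|^2}{2h}+s\,u(x)+\frac{s^2}2\,b(x).
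\]
The Hessian of $F$ at $(x,0)$ is the positive definite form
\[
(\xi,\tau)\mapsto h^{-1}|\xi+h\tau\nabla u(x)|^2+\varepsilon\tau^2 .
\]
By compactness, $F$ is convex on $\overline W\times(-\delta,\delta)$ for some $\delta>0$. By Pr\'ekopa's theorem, $s\mapsto\log\int e^{-F(x,s)}\diff\nu(x)$ is concave on $(-\delta,\delta)$. Its second derivative at $0$ is $\Var_{\nu_y}(u)-\int b\diff\nu_y$. Let $\varepsilon\to0$.
\end{proof}

\section{Curvature bound for conditioned particle systems}\label{s:cond}

Let $W$, $\nu$, $h$ and $\nu_y$ be as in Lem.~\ref{l:BL}, and let $Z$ be a standard Gaussian vector in $\R^k$. For a bounded measurable function $u$ on $W$ and $x,y\in\R^k$, set
\[
g_u(y):=\int u\diff\nu_y,\qquad \sigma_u^2(y):=\Var_{\nu_y}(u),\qquad Qu(x):=\EE\,g_u(x+\sqrt h\,Z).
\]
Let $X$ have law $\nu$ and be independent of $Z$, and let $Y=X+\sqrt h\,Z$. By Bayes' formula, $\nu_y$ is the conditional law of $X$ given $Y=y$. Hence
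\[
\int w\,Qu\diff\nu=\EE[w(X)g_u(Y)]=\EE[g_w(Y)g_u(Y)].
\]
Thus $Q$ is a symmetric Markov operator on $L^2(\nu)$, and
\begin{equation}\label{e:var}
\int u\,(u-Qu)\diff\nu=\EE\,u(X)^2-\EE\,g_u(Y)^2=\EE\,\sigma_u^2(Y).
\end{equation}

\begin{lem}\label{l:fibre}
For every $x\in\R^k$,
\begin{equation}\label{e:key}
|\nabla Qu(x)|^2\ \le\ \frac1h\,\EE\,\sigma_u^2(x+\sqrt h\,Z)\ \le\ Q(|\nabla u|^2)(x).
\end{equation}
The first inequality holds for bounded measurable $u$, and the second for Lipschitz $u$.
\end{lem}

\begin{proof}
The measure $\nu_y$ is proportional to $e^{x\cdot y/h-|x|^2/2h}\diff\nu(x)$ and has bounded support. So $g_u$ is smooth and, for every unit vector $e$,
\[
e\cdot\nabla g_u(y)=h^{-1}\Cov_{\nu_y}(u,\,e\cdot x).
\]
By Lem.~\ref{l:BL}, $\Var_{\nu_y}(e\cdot x)\le h$. The Cauchy--Schwarz inequality therefore gives $|\nabla g_u|^2\le\sigma_u^2/h$. In particular $\nabla g_u$ is bounded, so $\nabla Qu(x)=\EE\,\nabla g_u(x+\sqrt h\,Z)$, and Jensen's inequality gives the first bound. For the second, Lem.~\ref{l:BL} says that $\sigma_u^2/h\le g_{|\nabla u|^2}$.
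\end{proof}

We now let $Q$ act on every fibre at once.

\begin{prop}\label{p:Q}
For all $r,h>0$, there is a symmetric Markov operator $Q=Q_{r,h}$ on $L^2(\mu)$, with range in $\dom{\E_r}$, such that
\begin{align}
\E_r(Qu)\le\frac1{2h}(u-Qu,u)&\le\E_r(u), && u\in L^2(\mu),\label{e:sand}\\
\Gamma_r(Qu)&\le Q\Gamma_r(u), && u\in\dom{\E_r}.\label{e:comm}
\end{align}
\end{prop}

\begin{proof}
For bounded Borel $u$, define $Qu$ on almost every $r$-fibre as above, with $\nu$ given by \eqref{e:nu}, and put $Qu=0$ on the remaining fibres. The kernel is an explicit measurable function of $\gamma$. It is symmetric and Markov on each fibre, so $Q$ extends to a symmetric Markov operator on $L^2(\mu)$.

For bounded $u$, the first inequality in \eqref{e:key} shows that $Qu$ is Lipschitz on each fibre, with constant at most $h^{-1/2}\sup|u|$. Hence $Qu\in\C_r$. For $u\in\C_r$, \eqref{e:key} contains \eqref{e:comm}. Now integrate \eqref{e:key} against $\nu$, use \eqref{e:var}, and integrate over the fibres. This gives the left half of \eqref{e:sand} for bounded $u$, and the right half for $u\in\C_r$.

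The left half implies $\E_r(Qu)\le\|u\|^2/h$ for bounded $u$. Since $\nabla_r$ is closed, $Q$ maps $L^2(\mu)$ continuously into $\dom{\E_r}$. All three inequalities now extend by density, because $\Gamma_r:\dom{\E_r}\to L^1(\mu)$ and $Q:L^1(\mu)\to L^1(\mu)$ are continuous.
\end{proof}

\section{Curvature bound for infinite-particle systems}\label{s:inf}

For $n\in\N$, take $r=n$ and $h=1/n$, and set
\begin{equation}\label{e:Pn}
Q_n:=Q_{n,1/n},\qquad A_n:=\frac n2(1-Q_n),\qquad
P^n_t:=e^{-tA_n}=e^{-nt/2}\sum_{j=0}^\infty\frac{(nt/2)^j}{j!}\,Q_n^j .
\end{equation}
Then $A_n\ge0$ is bounded, and $P^n_t$ is symmetric and Markov. By \eqref{e:sand} and monotonicity,
\begin{equation}\label{e:sand2}
\E_r(Q_nv)\le(A_nv,v)\le\E(v),\qquad v\in L^2(\mu),\quad r\le n .
\end{equation}

\subsection{Infinite-volume limit}

\begin{prop}\label{p:conv}
For every $t\ge0$, $P^n_t\to T_t$ strongly on $L^2(\mu)$. In particular, $T_t$ is Markov.
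\end{prop}

\begin{proof}
Fix $f\in L^2(\mu)$. The functions $u_n:=(1+A_n)^{-1}f$ and $u:=(1+A)^{-1}f$ minimise, respectively,
\[
J_n(v):=\|v-f\|^2+(A_nv,v)\qquad\text{and}\qquad J(v):=\|v-f\|^2+\E(v).
\]
Expanding $J_n$ around its minimiser and using the right half of \eqref{e:sand2}, we get
\begin{equation}\label{e:J}
J_n(u_n)+\|u-u_n\|^2\le J_n(u)\le J(u).
\end{equation}
Choose a subsequence along which $J_n(u_n)$ tends to its lower limit $L$ and the bounded sequence $u_n$ converges weakly, say to $v$. Since $u_n-Q_nu_n=\frac2n(f-u_n)\to0$, also $Q_nu_n\to v$ weakly. By Lem.~\ref{l:form}(b) and the left half of \eqref{e:sand2}, for every $r$ we have, along this subsequence,
\[
\|v-f\|^2+\E_r(v)\le\liminf_n\bigl(\|u_n-f\|^2+\E_r(Q_nu_n)\bigr)\le L .
\]
Letting $r\to\infty$ gives $J(u)\le J(v)\le L$. By \eqref{e:J}, the whole sequence $u_n$ converges to $u$.

So the self-adjoint operators $(1+A_n)^{-1}$, whose spectra lie in $[0,1]$, converge strongly to $(1+A)^{-1}$. The same then holds for their polynomials, and hence for their continuous functions. For $t>0$, take the function $z\mapsto e^{-t(1/z-1)}$, extended by $0$ at $z=0$.
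\end{proof}

\subsection{Bakry--\'Emery gradient estimate}

\begin{proof}[Proof of Thm.~\ref{t:main}{\rm(a)}]
Let $u\in\dom\E$. Iterating \eqref{e:comm} gives $\Gamma_n(Q_n^ju)\le Q_n^j\Gamma_n(u)$ for every $j$. In particular, the series \eqref{e:Pn} for $P^n_tu$ converges in $\dom{\E_n}$. Its coefficients sum to one and $\Gamma_n$ is convex, so for $r\le n$,
\[
\Gamma_r(P^n_tu)\le\Gamma_n(P^n_tu)\le P^n_t\Gamma_n(u)\le P^n_t\Gamma(u).
\]
Integrating, we see that $\E_r(P^n_tu)\le\E(u)$. Let $0\le\psi\in L^\infty(\mu)$. By Prop.~\ref{p:conv}, Lem.~\ref{l:form}(b) and symmetry,
\[
\int\psi\,\Gamma_r(T_tu)\diff\mu
\le\liminf_{n\to\infty}\int(P^n_t\psi)\,\Gamma(u)\diff\mu
=\int(T_t\psi)\,\Gamma(u)\diff\mu
=\int\psi\,T_t\Gamma(u)\diff\mu .
\]
The first equality holds because $P^n_t\psi\to T_t\psi$ boundedly and in measure, and $\Gamma(u)\in L^1(\mu)$. As $\psi$ is arbitrary, $\Gamma_r(T_tu)\le T_t\Gamma(u)$ $\mu$-a.e. Let $r\to\infty$.
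\end{proof}

\section{Optimality of the curvature bound}\label{s:opt}

Fix a non-zero $f\in C_c^\infty((-1,1))$ with $|f''|\le1$. For $r\in\N$, let
\[
u_r(\gamma):=\sum_{x\in\gamma}r\,f(x/r).
\]

\begin{prop}\label{p:lin}
The function $u_r$ belongs to $\dom A$, and, with $m$ as in \eqref{e:m},
\[
\E(u_r)=\frac{\rho r}2\int_\R f'(x)^2\diff x,\qquad \|Au_r\|^2\le\Bigl(1+\frac{5\beta}2\Bigr)m^2 .
\]
\end{prop}

\begin{proof}
Let $\varphi(x):=f'(x/r)$. It is supported in $(-r,r)$, and $|\varphi'|\le1/r$. By \eqref{e:m}, $u_r\in L^2(\mu)$. Approximating $u_r$ by the cylinder functions $M\tanh(u_r/M)$ as $M\to\infty$, we find that $u_r\in\dom\E$ and that $\nabla_su_r(\gamma,x)=\varphi(x)$ for $s\ge r$. This gives the formula for $\E(u_r)$, and also
\begin{equation}\label{e:pair}
\E(u_r,w)=\frac12\int\sum_{x\in\gamma}\varphi(x)\nabla_rw(\gamma,x)\diff\mu(\gamma),\qquad w\in\dom\E .
\end{equation}

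\paragraph{Change of variables}
Fix an $r$-fibre. For $|s|\le r/2$, the map $\Phi_s(x):=(x_i+s\varphi(x_i))_{i=1}^k$ is a diffeomorphism of $W$. Put $D_{ij}:=(\varphi(x_j)-\varphi(x_i))/(x_j-x_i)$, so that $|D_{ij}|\le1/r$. By \eqref{e:nu}, for Lipschitz $w$,
\begin{equation}\label{e:cv}
\int w\diff\nu=\int(w\circ\Phi_s)\,e^{\ell_s}\diff\nu,
\end{equation}
where
\[
\ell_s:=\sum_i\log\bigl(1+s\varphi'(x_i)\bigr)+\beta\sum_{i<j}\log(1+sD_{ij})
-\sum_i\bigl(V(x_i+s\varphi(x_i))-V(x_i)\bigr).
\]
The function $\ell_s$ and its first two derivatives in $s$ are bounded on $W$, uniformly in $s$, so we may differentiate under the integral. Let $S:=\partial_s\ell_s|_{s=0}$ and
\[
I:=-\partial_s^2\ell_s|_{s=0}=\sum_i\varphi'(x_i)^2+\beta\sum_{i<j}D_{ij}^2+\sum_i\varphi(x_i)^2V''(x_i).
\]
Differentiating \eqref{e:cv} at $s=0$, once for general $w$ and twice for $w=1$, gives
\begin{equation}\label{e:ibp}
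\int\sum_i\varphi(x_i)\,\partial_iw\diff\nu=-\int Sw\diff\nu,\qquad\int S^2\diff\nu=\int I\diff\nu .
\end{equation}

\paragraph{Bound on $I$}
For $|x|\le r<|y|$ we have $|\varphi(x)|\le1-|x|/r\le1-|x|/|y|\le|x-y|/|y|$. Hence, by \eqref{e:V},
\[
I\le\frac k{r^2}+\frac{\beta k^2}{2r^2}+\beta k\sum_{y\in\eta}y^{-2}.
\]
Cut the line into unit intervals. Stationarity and Minkowski's inequality give
\[
\|k\|\le2rm,\qquad\Bigl\|\sum_{y\in\eta}y^{-2}\Bigr\|\le2m\sum_{j\ge r}j^{-2}\le\frac{4m}r .
\]
Since $k\le k^2$, the second identity in \eqref{e:ibp} yields $\|S\|^2=\int I\diff\mu\le(4+10\beta)m^2$.

Finally, integrate the first identity in \eqref{e:ibp} over the fibres. The result holds for $w\in\C_r$, and so by density for $w\in\dom{\E_r}\supset\dom\E$. With \eqref{e:pair}, it reads $\E(u_r,w)=-\frac12(S,w)$. Therefore $u_r\in\dom A$ and $Au_r=-S/2$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{t:main}{\rm(b)}]
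Suppose that $\BE(K,\infty)$ holds. Integrating it gives
\[
(Au_r,T_{2t}u_r)=\E(T_tu_r)\le e^{-2Kt}\E(u_r),\qquad t\ge0,
\]
with equality at $t=0$. Comparing right derivatives at $t=0$, we obtain $K\E(u_r)\le\|Au_r\|^2$. By Prop.~\ref{p:lin}, $\|Au_r\|^2/\E(u_r)\to0$ as $r\to\infty$. Hence $K\le0$.
\end{proof}

\begin{rem}
If the spectrum of $A$ were contained in $\{0\}\cup[\lambda,\infty)$ with $\lambda>0$, we would have $\lambda\E(u_r)\le\|Au_r\|^2$. So Prop.~\ref{p:lin} also shows that $A$ has no spectral gap, for every $\beta>0$.
\end{rem}

\begin{thebibliography}{CCSW22}

\bibitem[AS26]{AS26} T.~Assiotis and K.~Suzuki. $\mathsf{Sine}_\beta$ is tail trivial. arXiv:2610.10849.

\bibitem[B\'E85]{BE85} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math.\ 1123. Springer, 1985.

\bibitem[BL76]{BL76} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation. \emph{J.\ Funct.\ Anal.}, 22:366--389, 1976.

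\bibitem[BL00]{BL00} S.~G.~Bobkov and M.~Ledoux. From Brunn--Minkowski to Brascamp--Lieb and to logarithmic Sobolev inequalities. \emph{Geom.\ Funct.\ Anal.}, 10:1028--1052, 2000.

\bibitem[CCSW22]{CCSW22} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal algorithm for sampling. In \emph{Conference on Learning Theory}, 2022.

\bibitem[CK12]{CK12} D.~Cordero-Erausquin and B.~Klartag. Interpolations, convexity and geometric inequalities. In \emph{Geometric Aspects of Functional Analysis}. Springer, 2012. arXiv:1109.3652.

\bibitem[DHLM21]{DHLM21} D.~Dereudre, A.~Hardy, T.~Lebl\'e and M.~Ma\"ida. DLR equations and rigidity for the Sine-beta process. \emph{Comm.\ Pure Appl.\ Math.}, 74:172--222, 2021.

\bibitem[FP81]{FP81} J.~Fr\"ohlich and C.~Pfister. On the absence of spontaneous symmetry breaking and of crystalline ordering in two-dimensional systems. \emph{Comm.\ Math.\ Phys.}, 81:277--298, 1981.

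\bibitem[KP21]{KP21} B.~Klartag and E.~Putterman. Spectral monotonicity under Gaussian convolution. arXiv:2107.09496.

\bibitem[KS09]{KS09} R.~Killip and M.~Stoiciu. Eigenvalue statistics for CMV matrices: from Poisson to clock via random matrix ensembles. \emph{Duke Math.\ J.}, 146:361--399, 2009.

\bibitem[LST21]{LST21} Y.~T.~Lee, R.~Shen and K.~Tian. Structured logconcave sampling with a restricted Gaussian oracle. In \emph{Conference on Learning Theory}, 2021.

\bibitem[Mos94]{Mos94} U.~Mosco. Composite media and asymptotic Dirichlet forms. \emph{J.\ Funct.\ Anal.}, 123:368--421, 1994.

\bibitem[NV19]{NV19} J.~Najnudel and B.~Vir\'ag. Uniform point variance bounds in classical beta ensembles. arXiv:1904.00858.

\bibitem[Osa12]{Osa12} H.~Osada. Infinite-dimensional stochastic differential equations related to random matrices. \emph{Probab.\ Theory Relat.\ Fields}, 153:471--509, 2012.

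\bibitem[Pr\'e73]{Pre73} A.~Pr\'ekopa. On logarithmic concave measures and functions. \emph{Acta Sci.\ Math.\ (Szeged)}, 34:335--343, 1973.

\bibitem[RH26]{RH26} \emph{A quantitative reverse Harg\'e inequality and applications in convex geometry}. Preprint, arXiv:2612.43060.

\bibitem[ST25]{ST25} K.~Suzuki and K.~Tashiro. A phase transition in the Bakry--\'Emery gradient estimate for Dyson Brownian motion. arXiv:2506.04424.

\bibitem[Suz23]{Suz23} K.~Suzuki. Curvature bound of Dyson Brownian motion. arXiv:2301.00262. Numbering refers to the revised version.

\bibitem[Suz24a]{Suz24a} K.~Suzuki. On the ergodicity of interacting particle systems under number rigidity. \emph{Probab.\ Theory Relat.\ Fields}, 188:583--623, 2024.

\bibitem[Suz24b]{Suz24b} K.~Suzuki. The infinite Dyson Brownian motion with $\beta=2$ does not have a spectral gap. \emph{Bull.\ London Math.\ Soc.}, doi:10.1112/blms.13204. arXiv:2408.10131.

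\bibitem[Suz25]{Suz25} K.~Suzuki. Infinite interacting Brownian motions and EVI gradient flows. arXiv:2509.06869.

\bibitem[Tsa16]{Tsa16} L.-C.~Tsai. Infinite dimensional stochastic differential equations for Dyson's model. \emph{Probab.\ Theory Relat.\ Fields}, 166:801--850, 2016.

\bibitem[VV09]{VV09} B.~Valk\'o and B.~Vir\'ag. Continuum limits of random matrices and the Brownian carousel. \emph{Invent.\ Math.}, 177:463--508, 2009.

\end{thebibliography}
\end{document}
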